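\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\newenvironment{myeq}
{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}{\end{equation}}
\newcommand{\topic}[1]{\begin{subsec}\textbf{#1.}\end{subsec}\nopagebreak}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\hh}{\mathbf h}

\title{The exact range of $p$-local splittings of projective Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

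\begin{document}

\begin{abstract}
We prove that the complex projective Stiefel manifold $PW_{n,k}$, $2\le k\le n$, is $p$-locally a product of $\C P^{n-k}$ and odd spheres if and only if $p>n$. This removes the bound on $k$ from a theorem of Basu, Dasgupta, Gondhali and Sarkar, and supplies the converse. We also give a necessary and sufficient condition for circle actions with arbitrary weights, where exceptional splittings occur at primes $p<n$. The method that produces these splittings determines, for odd $p$, which complex Stiefel manifolds are $p$-regular.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_{n,k}$ be the manifold of orthonormal $k$-frames in $\C^n$, and let $PW_{n,k}$ be its quotient by the circle of unit scalars. The calculation of Astey, Gitler, Micha and Pastor \cite{AGMP} shows that, at a prime $p>n$, the cohomology ring of $PW_{n,k}$ is that of
\[ Y_{n,k}=\C P^{n-k}\times Z_{n,k},\qquad Z_{n,k}=S^{2n-2k+3}\times S^{2n-2k+5}\times\cdots\times S^{2n-1}.\]
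Basu, Dasgupta, Gondhali and Sarkar \cite{BDGS} asked whether the two spaces are then $p$-locally equivalent. They proved this when $p>\frac12(2nk-k^2-1)+k-n$ and, in their main theorem \cite[Theorem C]{BDGS}, when
\[ p>n+1\quad\text{and}\quad k\le p+n-\sqrt{p^2+n^2-4p+2}.\]
For $p$ close to $n$ this allows $k$ up to about $(2-\sqrt2)n$. In the same range they obtained an equivariant splitting of $W_{n,k}$, and a splitting of its quotient $W_{n,k;m}$ by the cyclic group $C_m\subset S^1$. We know of no later improvement. Our first result gives the exact range for all three statements (see Theorem \ref{sharp}).

\begin{thma}
Let $2\le k\le n$, let $p$ be any prime, and let $m$ be a positive multiple of $p$. The following are equivalent.
\begin{enumerate}
\item $p>n$.
\item $PW_{n,k}\simeq_p \C P^{n-k}\times Z_{n,k}$.
\item $W_{n,k;m}\simeq_p (S^{2n-2k+1}/C_m)\times Z_{n,k}$.
\item There is an $S^1$-map $S^{2n-2k+1}\times Z_{n,k}\to W_{n,k}$ that is a $p$-local equivalence. Here $S^1$ acts by scalars on the first factor and trivially on the second.
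\end{enumerate}
\end{thma}

The bound on $k$ in \cite{BDGS} comes from constructing maps out of $PW_{n,k}$ in a stable range. We construct a map into it, by combining Serre's proof of the $p$-regularity of $U(n)$ \cite{Ser53} with the action of $U(n)$ on frames. For the converse, the cohomology ring does not suffice. It agrees with that of $Y_{n,k}$ at every odd $p$ not dividing $\binom n{k-1}$. We use a Steenrod operation in the pair $(\C P^\infty,PW_{n,k})$.

One may also let $S^1$ act on the $i$th vector with weight $l_i$, where $\ell=(l_1,\dots,l_k)$ has greatest common divisor $1$. The quotient $P_\ell W_{n,k}$ is studied in \cite{BS17}, and \cite{BDGS} gives splittings for it in the range above. Define integers $h_j=h_j(\ell)$ by
\[ \sum_j h_jT^j=\prod_{i=1}^k(1-l_iT)^{-1},\]
so that $h_j=0$ for $j<0$. Here the answer is not just an inequality between $p$ and $n$ (see Theorems \ref{large}, \ref{necessary} and \ref{exceptional}).

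\begin{thmb}
Let $2\le k\le n$ and let $p$ be any prime. Then $P_\ell W_{n,k}\simeq_p Y_{n,k}$ if and only if $p\nmid h_{n-k+1}$ and one of the following holds.
\begin{enumerate}
\item $n\le p$.
\item $n>p$, and $p\mid h_j$ for all $j$ with $p-k\le j\le n-k$.
\end{enumerate}
\end{thmb}

For given $\ell$ and $p$ at most one $n$ falls under (2), and it satisfies $n\le 2p-3$. An example is $P_{(1,2,3)}W_{6,3}\simeq_5\C P^3\times S^9\times S^{11}$. In case (2) the group $U(n)$ is not $p$-regular, and we need a different construction. We show that the obstructions to a splitting can be made invariant under Sullivan's Galois symmetries \cite{Sul74}, and that their weights then force them to vanish. Arguments by weights have many precedents. Yang \cite{Yan02} uses Adams operations to split Stiefel manifolds stably, and Cirici and Horel \cite{CH22} use Galois weights to prove formality with torsion coefficients.

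The same construction treats the case $p\nmid m$ left out of Theorem A, in which $W_{n,k;m}\simeq_p W_{n,k}$. Recall that a space is \emph{$p$-regular} if it is $p$-locally a product of spheres (see Theorem \ref{regular}).

\begin{thmc}
Let $p$ be odd and $1\le k\le n$. Then $W_{n,k}$ is $p$-regular if and only if $k<p$, or $k=p$ and $p\mid n$.
\end{thmc}

The necessity here is a standard calculation. Infinite families of $p$-regular Stiefel manifolds were found by Hemmi and by Yamaguchi (see \cite{Yam89} and its introduction), and we claim no novelty for the cases they cover. For $k<p$ the splitting after looping is due to Kumpel; see also \cite{Beb10}. We do not treat $2$-regularity.

\topic{Organization}
In \S\ref{coh} we compute the first Steenrod operation on the relevant relative cohomology. The splittings for $p\ge n$ are constructed in \S\ref{big}. The necessary conditions are derived in \S\ref{obs}, which completes the proof of Theorem A. The weight argument occupies \S\ref{small}.

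\begin{notation}
We write $\simeq_p$ for equivalence of $p$-localizations. Unless stated otherwise $2\le k\le n$, and
\[ N=n-k+1,\quad W=W_{n,k},\quad X=P_\ell W_{n,k},\quad Y=Y_{n,k},\quad Z=Z_{n,k}.\]
Cohomology has coefficients in $\Z_{(p)}$ unless others are indicated. We put $q=2p-2$, and $P^1$ means $Sq^2$ when $p=2$. For closed $G\subset S^1$, the space $W/G$ is homogeneous under $U(n)\times S^1/G$ with connected isotropy group. It is therefore simple, so homology detects $p$-local equivalences between the spaces considered.
\end{notation}

\section{Cohomology of quotients of Stiefel manifolds}\label{coh}

We first recall the cohomology generators, following \cite{AGMP,BS17,BDGS}. For closed $G\subset U(k)$ take $BG=W_{\infty,k}/G$. The inclusion $W/G\subset BG$ has homotopy fibre $W$. Put $B=P_\ell W_{\infty,k}\simeq\C P^\infty$.

Identify $H^*(BU(k))$ with the symmetric polynomials in $t_1,\dots,t_k$, and choose the generator $x\in H^2(B)$ so that $t_i$ restricts to $l_ix$. The relative cohomology $H^*(BU(k),Gr_k(\C^n))$ is the ideal generated by the complete symmetric polynomials $\hh_j$, $j\ge N$. Let
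\[ v_j\in H^{2j}(B,X)\qquad (j\ge N)\]
be the pullback of $\hh_j$. Its image in $H^*(B)$ is $h_jx^j$. For $N\le j\le n$ its pullback to $(W_{\infty,k},W)$ is $\delta z_j$, where $z_N,\dots,z_n$ are the exterior generators of $H^*(W)$. Thus $z_j$ transgresses to $h_jx^j$ in the fibration $W\to X\to B$ \cite[\S2]{BS17}.

Suppose that $p\nmid h_N$. The coboundary $\delta$ of $(B,X)$ is injective on classes of odd degree, so we can define $\gamma_j\in H^{2j-1}(X)$ by
\begin{myeq}\label{gamma}
\delta\gamma_j=v_j-\frac{h_j}{h_N}\,x^{j-N}v_N\qquad(N<j\le n).
\end{myeq}
This class restricts to $z_j$. The Serre spectral sequence then shows that $x^N=0$ in $H^*(X)$, and that $H^*(X)$ is free on the classes
\begin{myeq}\label{basis}
x^a\gamma_I=x^a\prod_{j\in I}\gamma_j,\qquad 0\le a<N,\quad I\subset\{N+1,\dots,n\}.
\end{myeq}

\topic{The first Steenrod operation}
Define an $\F_p[x]$-linear map
\[ \lambda:\F_p[x,t]\to H^*(B,X;\F_p),\qquad \lambda(t^i)=v_{N+i},\]
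and polynomials
\[ f=\prod_{i=1}^k(t-l_ix),\qquad \Theta=nt^{p-1}-\sum_{i=1}^k(t-l_ix)^{p-1}.\]
Let $P^1$ act on $\F_p[x,t]$ as the derivation with $P^1x=x^p$ and $P^1t=t^p$. For a homogeneous polynomial $g$, let $\overline g\in\F_p[t]$ be the remainder of $g(1,t)$ on division by $f(1,t)$.

\begin{lemma}\label{steenrod}
\begin{enumerate}
\item $\lambda$ vanishes on the ideal $(f)$.
\item $P^1\lambda(g)=\lambda(P^1g+\Theta g)$.
\item Suppose that $p\nmid h_N$ and that $g$ is homogeneous of degree $d$. Then $\lambda(g)\in\F_p[x]v_N$ if and only if $\deg\overline g\le\max(0,d-N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the relation $\sum_b(-1)^b\mathbf e_b\hh_{j-b}=0$ for $j\ge N+k$, where the $\mathbf e_b$ are the elementary symmetric polynomials.

For (2), let $\mathbf s_b=\sum_i t_i^b$. Applying $P^1$ to $\prod_i(1-t_iT)^{-1}$ gives $P^1\hh_j=\sum_{b\ge p}\mathbf s_b\hh_{j+p-1-b}$. By Newton's identity $j\hh_j=\sum_{b\ge1}\mathbf s_b\hh_{j-b}$, this becomes
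\begin{myeq}\label{wu}
P^1\hh_j=(j-1)\hh_{j+p-1}-\sum_{b=1}^{p-1}\mathbf s_b\hh_{j+p-1-b}.
\end{myeq}
For $j\ge N$ this is an identity of relative classes. Also $(t-lx)^{p-1}=\sum_{b=0}^{p-1}l^bx^bt^{p-1-b}$ modulo $p$, so
\begin{myeq}\label{theta}
\Theta=(N-1)t^{p-1}-\sum_{b=1}^{p-1}\mathbf s_b(\ell)\,x^bt^{p-1-b}.
\end{myeq}
Pulling back \eqref{wu} with $j=N+i$ proves (2) for $g=t^i$. The Cartan formula gives the general case.

For (3), write $\overline g=\sum_{i<k}g_it^i$. By (1) and \eqref{gamma},
\[ \lambda(g)\equiv\delta\Big(\sum_{i\ge1}g_i\,x^{d-i}\gamma_{N+i}\Big)\pmod{\F_p[x]v_N}.\]
The submodule $\F_p[x]v_N$ injects into $H^*(B;\F_p)$, so it meets the image of $\delta$ trivially. By \eqref{basis}, the condition on $\lambda(g)$ therefore says that $g_i=0$ whenever $i\ge1$ and $d-i<N$.
\end{proof}

\begin{lemma}\label{remainder}
Suppose that $N\le p-1$.
\begin{enumerate}
\item For $d\ge N$, we have $\deg\overline{t^d}\le d-N$ if and only if $p\mid h_j$ for $d-k+1\le j\le N-1$.
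\item We have $\deg\overline\Theta\le p-1-N$ if and only if $p\mid h_j$ for $p-k\le j\le N-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $x=1$ and expand in $\F_p((t^{-1}))$. Then $\deg\overline g\le e$ exactly when the coefficient of $t^{-i}$ in $g/f$ vanishes for $1\le i<k-e$. Since $t^d/f=\sum_jh_jt^{d-k-j}$, part (1) follows. By \eqref{theta} and Newton's identity, the coefficient of $t^{p-1-k-j}$ in $\Theta/f$ is $(N-1-j)h_j$ for $j\le p-1$. The factor $N-1-j$ vanishes for $j=N-1$ and is a unit for $0\le j\le N-2$. This proves (2).
\end{proof}

\section{Decompositions at primes $p\ge n$}\label{big}

A single map, defined before localization, gives all the splittings in this range. The map $\iota$ used below comes from a familiar connectivity argument. Its analogues for finite cyclic groups, and their degrees, are studied by Duan and Huang \cite{DH26}.

\begin{theorem}\label{large}
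Let $S^1$ act on $W$ with weights $\ell$, on $S^{2N-1}$ by scalars, and on $Z$ trivially. There is an $S^1$-map
\[ \Phi:S^{2N-1}\times Z\to W\]
that is a $p$-local equivalence for every prime $p\ge n$ with $p\nmid h_N$. At these primes it induces $(S^{2N-1}/G)\times Z\simeq_p W/G$ for every closed subgroup $G\subset S^1$.
\end{theorem}

\begin{proof}
The bundle $(S^{2N-1}\times W)/S^1\to\C P^{N-1}$ has a $(2N-2)$-connected fibre and a base of dimension $2N-2$. It therefore has a section, that is, there is an $S^1$-map $\iota:S^{2N-1}\to W$. The generator of $H^{2N-1}(S^{2N-1})$ transgresses to $\pm x^N$, and $z_N$ transgresses to $h_Nx^N$. Hence $\iota^*z_N$ is $\pm h_N$ times the generator.

For $N<j\le n$ let $\sigma_j:S^{2j-1}\to U(n)$ be a based map generating $\pi_{2j-1}U(n)$. By Bott's theorem \cite{Bot58}, it pulls back the exterior generator of degree $2j-1$ to $\pm(j-1)!$ times a generator. Put
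\[ \Phi(u,w_{N+1},\dots,w_n)=\sigma_{N+1}(w_{N+1})\cdots\sigma_n(w_n)\cdot\iota(u).\]
The action of $U(n)$ on frames commutes with the circle action, so $\Phi$ is equivariant.

The restriction of $\Phi$ to $S^{2N-1}$ is $\iota$. Its restriction to $S^{2j-1}$, for $j>N$, is $\sigma_j$ followed by an orbit map $U(n)\to W$. If $p\nmid h_N\,(n-1)!$, it follows that $\Phi^*$ is onto on the indecomposables of mod $p$ cohomology. So $\Phi^*$ is onto, and it is bijective because both sides have dimension $2^k$. The last assertion follows by comparing Serre spectral sequences over $BG$.
\end{proof}

\section{Obstructions at small primes}\label{obs}

We now extract numerical conditions from an arbitrary $p$-local equivalence with the product. Operations in generalized cohomology were used to obstruct equivariant maps between Stiefel manifolds in \cite{BD23}. For us $P^1$ does most of the work, and the $J$-homomorphism removes one remaining family.

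\begin{prop}\label{conditions}
Let $G$ be $S^1$, or $C_m$ with $p\mid m$, acting with weights $\ell$. If $W/G\simeq_p(S^{2N-1}/G)\times Z$, then in the mod $p$ cohomology of $(B,X)$ and of $X$ we have
\begin{myeq}\label{three}
p\nmid h_N,\qquad P^1v_N=Nx^{p-1}v_N,\qquad P^1\gamma_{N+1}=0.
\end{myeq}
\end{prop}

\begin{proof}
If $G$ is finite, then $BG\to B$ is a circle bundle whose Euler class vanishes modulo $p$. So in all cases $(BG,W/G)\to(B,X)$ and $W/G\to X$ are injective in mod $p$ cohomology.

The product has no mod $p$ cohomology in degree $2N$. Hence $x^N=0$ in $H^*(X;\F_p)$. The only differential that can hit $x^N$ is the transgression of $z_N$, so $p\nmid h_N$. In degree $2N+1$ the cohomology of the product is pulled back from $S^{2N+1}$, so $P^1\gamma_{N+1}=0$.

The equivalence gives a map $\rho:W/G\to\C P^{N-1}_{(p)}$ that is onto on $H^2$. The group $H^2(W/G)$ is generated by $x$, and is zero if $N=1$. After composing with a self-equivalence of the target we may assume that $\rho^*x=x$. Then $\rho$ extends to a map of pairs
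\[ (BG,W/G)\to(\C P^\infty,\C P^{N-1})_{(p)}\]
preserving $x$. The generator $U$ of $H^{2N}(\C P^\infty,\C P^{N-1};\F_p)$ satisfies $P^1U=Nx^{p-1}U$. Its pullback is nonzero, since it maps to $x^N$ in $H^*(BG;\F_p)$. By the connectivity of $W$, the group $H^{2N}(BG,W/G;\F_p)$ is spanned by $v_N$. This proves the middle formula.
\end{proof}

\begin{prop}\label{dichotomy}
Suppose that $n>p$ and that \eqref{three} holds. Then one of the following is true.
\begin{enumerate}
\item[(a)] $p\mid h_j$ for $p-k\le j\le n-k$.
\item[(b)] $N\ge p$, $N\equiv-1\pmod p$, and the $l_i$ are distinct modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\delta\gamma_{N+1}=\lambda(t-cx)$ with $c\in\F_p$. By Lemma \ref{steenrod}(2),
\begin{myeq}\label{two}
\lambda(\Theta)=Nx^{p-1}v_N,\qquad \lambda\big(t^p-cx^p+(t-cx)\Theta\big)=0.
\end{myeq}

Suppose that $N\le p-1$. By Lemma \ref{steenrod}(3), the first equation gives $\deg\overline\Theta\le p-1-N$, and the second then gives $\deg\overline{t^p}\le p-N$. Lemma \ref{remainder} shows that $p\mid h_j$ for $p-k\le j\le N-2$ and for $p-k+1\le j\le N-1$. The second range is nonempty because $n>p$. So (a) holds.

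Suppose that $N\ge p$. By Lemma \ref{steenrod}(3), both polynomials in \eqref{two} have constant remainders. As $\lambda$ is injective on $\F_p[x]$, these constants are $N$ and $0$. Setting $x=1$, we find that $\overline\Theta=N$ and that
\[ f\quad\text{divides}\quad (t-c)\big((t-c)^{p-1}+N\big).\]
In particular $k\le p$. If $N\not\equiv0,-1$, the polynomial on the right has only one root in $\F_p$, and that root is simple. This is impossible, since $f$ is a product of $k\ge2$ linear factors.

If $N\equiv0$, then $f=(t-c)^k$, and $c\ne0$ because $\gcd(\ell)=1$. Evaluating at $c$ gives $0=\overline\Theta=\Theta(1,c)=n$ in $\F_p$. Then $k=n-N+1\equiv1$, contrary to $2\le k\le p$. Hence $N\equiv-1$. Now $f$ divides $t^p-t$, which gives (b).
\end{proof}

\begin{theorem}\label{sharp}
The four conditions of Theorem A are equivalent.
\end{theorem}

\begin{proof}
For $\ell=(1,\dots,1)$ we have $h_j=\binom{j+k-1}{k-1}$ for $j\ge0$, and $h_N=\binom n{k-1}$. By Theorem \ref{large}, (1) implies (4). Passing to orbit spaces, (4) implies (2) and (3).

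Assume (2) or (3), so that \eqref{three} holds. Then $p\nmid\binom n{k-1}$, which excludes $n=p$. If $n>p$, apply Proposition \ref{dichotomy}. Alternative (b) fails because the weights are equal. Alternative (a) fails at $j=\max(0,p-k)$, where $h_j$ is $1$ or $\binom{p-1}{k-1}$. Thus $n<p$.
\end{proof}

\topic{Arbitrary weights}
Let $L$ be the Hopf line bundle, and let $M_N$ be the order of $J(L)$ over $\C P^{N-1}$. By Atiyah--Todd \cite{AT60} and Adams--Walker \cite{AW65}, for $N\ge p$ its $p$-adic valuation is
\[ \nu_p(M_N)=\max\{\,r+\nu_p(r)\ :\ 1\le r\le (N-1)/(p-1)\,\}.\]

\begin{lemma}\label{jorder}
If $N\ge p$ and $X\simeq_pY$, then $\nu_p(n)\ge\nu_p(M_N)$.
\end{lemma}

\begin{proof}
Choose $i$ with $p\nmid l_i$. Taking the $i$th vector of a frame gives a map over $B$ from $X$ to the sphere bundle $S(nL^{l_i})$. On fibres it pulls back the generator of $H^{2n-1}(S^{2n-1})$ to an indecomposable generator of $H^*(W)$.

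Localize at $p$, and choose an equivalence $Y\to X$ preserving $x$. It induces an equivalence $S^{2N-1}\times Z\to W$ of homotopy fibres over $B$. Restricting to the first and last factors of $Y$, we obtain a fibrewise map
\[ \C P^{N-1}\times S^{2n-1}\to S(nL^{l_i})|_{\C P^{N-1}}\]
whose degree on each fibre is a unit. So the sphere bundle is $p$-locally trivial, and $nJ(L^{l_i})$ has order prime to $p$. The bundle $L^{l_i}$ is the pullback of $L$ along a self-map of $\C P^{N-1}$ that is a $p$-local equivalence. Hence $nJ(L)$ also has order prime to $p$.
\end{proof}

\begin{theorem}\label{necessary}
The conditions in Theorem B are necessary.
\end{theorem}

\begin{proof}
By Propositions \ref{conditions} and \ref{dichotomy}, it remains to exclude (b). In that case $p\mid n$ by Lemma \ref{jorder}, so $k=n-N+1\equiv2\pmod p$. Since $2\le k\le p$, we have $k=2$. Thus $N=n-1$ and $n\ge2p$.

Put $r=\lfloor(n-2)/(p-1)\rfloor\ge2$. Lemma \ref{jorder} gives
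\[ p^{\,r+\nu_p(r)}\le n\le r(p-1)+p.\]
For $r=2$ this fails for every $p$. For $r\ge3$ it fails because $p^r\ge1+r(p-1)+\binom r2(p-1)^2$.
\end{proof}

\section{Decompositions at small primes}\label{small}

In this section $p$ is odd, $N\ge2$, and $\zeta\in\Z_p$ is a primitive $(p-1)$st root of unity. A hat denotes $p$-completion. As in \cite{BDGS}, we construct maps to the individual factors of the product. The obstructions are controlled by self-maps, which lets us go beyond the stable range.

\topic{Galois symmetries}
We use the following theorem of Artin--Mazur and Sullivan \cite{AM69,Sul74}. Let $V$ be a smooth variety over $\Q$ with $V(\C)$ simply connected. Then the Galois action on $H^*(V(\C);\Z_p)\cong H^*_{\mathrm{et}}(V_{\overline\Q};\Z_p)$ is induced by self-equivalences of the $p$-completion of $V(\C)$.

\begin{lemma}\label{galois}
The space $\widehat W$ has a self-equivalence $\psi$ with $\psi^*z_j=\zeta^jz_j$. If $p\nmid h_N$, then $\widehat X$ has a self-equivalence $\psi$ with $\psi^*x=\zeta x$ and $\psi^*\gamma_j=\zeta^j\gamma_j$. The completion of $\C P^{N-1}$ has one with $x\mapsto\zeta x$. These formulas hold with $\Z_p$ coefficients.
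\end{lemma}

\begin{proof}
Up to homotopy, $W$ is the variety of $n\times k$ matrices of rank $k$, and $X$ is its quotient by $\mathbb G_m\subset GL_k$. Both are smooth and defined over $\Q$. So are their maps to the Grassmannian, and the closed embeddings obtained by replacing $n$ with a large integer $M$.

The cyclotomic character is onto, so some Galois element acts on $H^2(\mathbb P^1;\Z_p)$ by $\zeta$. It acts by $\zeta^j$ on $j$th Chern classes of bundles defined over $\Q$. In particular it acts by $\zeta$ on $x$, and by $\zeta^j$ on
\[ H^{2j}(Gr_k(\C^M),Gr_k(\C^n);\Z_p)\subset H^{2j}(Gr_k(\C^M);\Z_p).\]
For large $M$ we may use $W_{M,k}$ in place of $W_{\infty,k}$ to define $v_j$, $z_j$ and $\gamma_j$. Pullbacks and coboundaries in \'etale cohomology are Galois equivariant. So the element acts by $\zeta^j$ on $v_j$, hence on $z_j$, and by \eqref{gamma} on $\gamma_j$.
\end{proof}

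Define the \emph{weight} of $x^a\gamma_I$ to be $w=a+\sum_{j\in I}j$, and that of $z_I=\prod_{j\in I}z_j$ to be $w=\sum_{j\in I}j$. Such a monomial has degree $2w-|I|$, and $\psi^*$ multiplies it by $\zeta^w$.

An automorphism $\phi$ of a finite abelian $p$-group has \emph{weight $j$} if $\phi-\zeta^j$ is nilpotent. Since $\widehat S^{2j-1}$ is an $H$-space \cite{Ada61}, its self-map of degree $\zeta^j$ multiplies every homotopy group by $\zeta^j$.

We shall twice use an elementary remark. If $\Psi$ is an affine automorphism of a torsor under a finite abelian $p$-group, then $\Psi^e$ has a fixed point for some power $e$ of $p$. Indeed, choose $e$ so that $\Psi^e$ has order prime to $p$, and take the barycentre of an orbit.

\begin{lemma}\label{lifting}
Let $V$ be the $p$-completion of a simply connected finite complex, with a self-equivalence $\psi$. Let $F\to E\to D$ be a fibration of simply connected $p$-complete spaces, where the homotopy groups of $F$ are finite. Let $\phi$ be a self-equivalence of this fibration that has weight $j$ on each $\pi_dF$, and let $u:V\to D$ satisfy $u\psi\simeq\phi u$. Suppose that for each $d$ with $\pi_dF\ne0$ one of the following holds.
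\begin{enumerate}
\item $\zeta^j$ is not an eigenvalue of $\psi^*$ on $H^{d+1}(V;\F_p)$.
\item $\pi_dF$ is the lowest nonzero homotopy group of $F$, and the primary obstruction to lifting $u$ vanishes.
\end{enumerate}
Then $u$ lifts to $E$ up to homotopy.
\end{lemma}

\begin{proof}
The Moore--Postnikov tower $\{E^d\}$ consists of principal fibrations, and $\phi$ acts on it. Assume inductively that $u$ has a lift $u'$ to $E^{d-1}$ with $u'\psi^e\simeq\phi^eu'$, where $e$ is a power of $p$. Put $A=\pi_dF$. The obstruction $o\in H^{d+1}(V;A)$ to lifting $u'$ satisfies $(\psi^e)^*o=\phi^e_*o$ by naturality.

Since $\zeta^e=\zeta$, the operator $\phi_*^e-\zeta^j$ is nilpotent. In case (1) the operator $(\psi^e)^*-\zeta^j$ is invertible on $H^{d+1}(V;A)$, as one sees by filtering $A$ with quotients $\F_p$. These operators commute, so their difference is invertible and $o=0$. In case (2), $o=0$ by assumption.

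The classes in $[V,E^d]$ lying over $u'$ form one orbit of the finite $p$-group $H^d(V;A)$, hence a torsor under a quotient of that group. The map $u''\mapsto\phi^{-e}u''\psi^e$ is an affine automorphism of this torsor. By the remark above, we may enlarge $e$ and choose a lift fixed by it. This completes the induction. There are no obstructions above the dimension of the complex.
\end{proof}

\topic{Homotopy groups of spheres}
All groups in this subsection are $p$-local. We need three classical facts; see \cite[Chapter XIII]{Tod62} and \cite[\S\S1.5, 4.4]{Rav86}.
\begin{itemize}
\item For $0<s<2pq-4$, the stable stem $\pi_s^S$ is zero unless $s\equiv-1\pmod q$, $s=pq-2$, or $s=(p+1)q-3$. The first nonzero group is $\pi_{q-1}^S=\Z/p$, detected by $P^1$.
\item The group $\pi_{2a-1+s}(S^{2a-1})$ is stable for $s<aq-2$.
\item If $K_i$ is the fibre of $S^{2i-1}\to\Omega^2S^{2i+1}$, there are exact sequences
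\[ \pi_{d+2}(S^{2ip-1})\to\pi_d(K_i)\to\pi_{d+3}(S^{2ip+1}).\]
\end{itemize}
Let $F_j$ be the fibre of $S^{2j-1}\to QS^{2j-1}$. Its homotopy groups are finite.

\begin{lemma}\label{stems}
Let $j\ge2$ and $d=2j-1+s$, with $0<s\le jq+p(p-2)$.
\begin{enumerate}
\item If $\pi_dF_j\ne0$, then $s=\mu q-r$, where either $r\in\{1,2\}$ and $\mu\ge j$, or $r=3$ and $\mu\ge j+1$.
\item If $s<2pq-4$ and $\pi_dS^{2j-1}\ne0$, then $s=\mu q-r$, where either $r=1$, or $r=2$ and $\mu\ge\min(j,p)$, or $r=3$ and $\mu\ge\min(j,p)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the stabilization map by double suspensions. If $\pi_dF_j\ne0$, then $\pi_{d+2(i-j)}K_i\ne0$ for some $i\ge j$. So the stem $s+2-iq$ of $S^{2ip-1}$, or the stem $s+1-iq$ of $S^{2ip+1}$, is nonzero. Both numbers are at most $p(p-2)+2<pq-2$, so these stems are stable. One of the two numbers is therefore $0$ or $bq-1$ with $b\ge1$. This gives (1). Part (2) follows from the exact sequence $\pi_dF_j\to\pi_dS^{2j-1}\to\pi_s^S$.
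\end{proof}

The next lemma says that an obstruction of the right weight involves at most three odd generators.

\begin{lemma}\label{length}
Let $k\le p$ and $j\ge N$. Suppose that a monomial $x^a\gamma_I$ in \eqref{basis}, or $z_I$, has degree $d+1$ and weight $w\equiv j\pmod{p-1}$. Put $s=d-(2j-1)$. Then $s\le Nq+p(p-2)$. If $s=\mu q-r$ with $r\in\{1,2,3\}$, then
\[ |I|=r\quad\text{and}\quad w-j=\mu(p-1).\]
\end{lemma}

\begin{proof}
We have $d+1\le\dim W=2Nk+k(k-2)$, which gives the bound on $s$. Also $s=2(w-j)-|I|$, so $|I|\equiv r\pmod q$. Since $0\le|I|\le p$ and $q\ge4$, this forces $|I|=r$.
\end{proof}

\topic{The exceptional splittings}
We can now finish the proof of Theorem B. Its condition (2) implies $k<p$, because $h_0=1$, so it cannot hold for $p=2$.

\begin{theorem}\label{exceptional}
Suppose that $n>p$, that $p\nmid h_N$, and that $p\mid h_j$ for $p-k\le j\le N-1$. Then $X\simeq_pY$.
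\end{theorem}

\begin{proof}
We have $k\le p-1$, and hence $N\ge3$. The $h_j$ satisfy a linear recurrence of order $k$. If $N\ge p$, then the $k$ consecutive terms $h_{p-k},\dots,h_{p-1}$ would vanish modulo $p$, and so would $h_N$. Therefore
\[ 3\le N\le p-1,\qquad p\ge5,\qquad n\le N+p-2\le2p-3.\]

Put $E_N=\C P^{N-1}_{(p)}$, and $E_j=S^{2j-1}_{(p)}$ for $N<j\le n$. Let $D_j$ be the Postnikov section of $E_j$ through degree $2j-1$. The homotopy groups of the fibre of $E_j\to D_j$ are those of $S^{2j-1}_{(p)}$ above degree $2j-1$. For $j>N$ let $u_j:X\to D_j$ classify $\gamma_j$. The space $D_N$ is the fibre of
\[ x^N:\C P^\infty_{(p)}\to K(\Z_{(p)},2N).\]
Let $u_N:X\to D_N$ be the lift of $x$. It exists because $x^N=0$, and it is unique because $H^{2N-1}(X)=0$. It suffices to lift every $u_j$ to $E_j$, since by \eqref{basis} the product of the lifts is a cohomology isomorphism.

\emph{The primary obstructions.} By Lemma \ref{remainder}, both $\overline{t^{p-1}}$ and $\overline\Theta$ have degree at most $p-1-N$. Lemma \ref{steenrod} then gives
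\[ P^1v_{N+i}=\lambda\big(t^i(it^{p-1}+\Theta)\big)\in\F_p[x]v_N\qquad(i\ge0).\]
This submodule injects into $H^*(B;\F_p)$. Hence $P^1v_N=Nx^{p-1}v_N$, and $P^1\gamma_j=0$ by \eqref{gamma}. For $j>N$ the primary obstruction is a unit multiple of $P^1\gamma_j$, so it vanishes.

For $j=N$, let $U\in H^{2N}(\C P^\infty_{(p)},D_N;\F_p)$ be the class mapping to $x^N$. Write
\[ P^1U-Nx^{p-1}U=\delta\kappa,\qquad\kappa\in H^{2N-1+q}(D_N;\F_p).\]
On the fibre $K(\Z_{(p)},2N-1)$ the class $\kappa$ restricts to $P^1$ of a fundamental class, so it is nonzero. It vanishes on $E_N$, having odd degree. The kernel of restriction to $E_N$ in this degree is spanned by the next $k$-invariant, so $\kappa$ is a unit multiple of that invariant. The map of pairs defined by $u_N$ pulls $U$ back to $v_N/h_N$. Thus $\delta u_N^*\kappa=0$, and so $u_N^*\kappa=0$.

\emph{The higher obstructions.} Complete at $p$. For $j>N$ let $\phi$ be the self-map of $\widehat E_j$ of degree $\zeta^j$. For $j=N$ take the map of Lemma \ref{galois}, which has degree $\zeta^N$ on the $2$-connected cover $\widehat S^{2N-1}$. In each case $\phi$ has weight $j$ on the homotopy groups of the fibre of $\widehat E_j\to\widehat D_j$. Moreover $\widehat u_j\psi\simeq\phi\widehat u_j$, by Lemma \ref{galois} and, for $j=N$, the uniqueness of the lift.

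Suppose that $\pi_dS^{2j-1}_{(p)}\ne0$ with $d>2j-1$, and that some $x^a\gamma_I$ of degree $d+1$ has weight $w\equiv j\pmod{p-1}$. By Lemma \ref{length}, the stem satisfies $s\le Nq+p(p-2)<2pq-4$. So Lemma \ref{stems}(2) gives $s=\mu q-r$ with $r\in\{1,2,3\}$, and Lemma \ref{length} gives $|I|=r$. Since $a\le N-1$ and $j\ge N$,
\[ \mu(p-1)=w-j\le rn-\tbinom r2-1.\]
\begin{itemize}
\item If $r=1$, then $\mu(p-1)\le2p-4$, so $\mu=1$. This is the degree of the primary obstruction.
\item If $r=2$, then $\mu\ge N$. But $\mu(p-1)\le2N+2p-6<N(p-1)$, because $(N-2)(p-3)>0$.
\item If $r=3$, then $\mu\ge N+1$. But $\mu(p-1)\le3N+3p-10<(N+1)(p-1)$, because $(N-2)(p-4)+1>0$.
\end{itemize}
Thus Lemma \ref{lifting} lifts $\widehat u_j$ to $\widehat E_j$.

Finally, the fibre of $E_j\to D_j$ has finite homotopy groups and is unchanged by completion. So $E_j$ is the homotopy pullback of $D_j\to\widehat D_j\leftarrow\widehat E_j$, and $u_j$ lifts to $E_j$.
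\end{proof}

\begin{example}
Let $3\le k\le p-1$, and let the weights be distinct and nonzero modulo $p$. Then $f(1,t)$ divides $t^{p-1}-1$, so $\overline{t^{p-1}}=1$. Expanding $t^{p-1}/f$ shows that $h_j\equiv0$ for $p-k\le j\le p-2$ and that $h_{p-1}\equiv1$. Therefore
\[ P_\ell W_{p+k-2,\,k}\simeq_p\C P^{p-2}\times S^{2p-1}\times S^{2p+1}\times\cdots\times S^{2p+2k-5}.\]
Taking $k=p-1$ shows that the bound $n\le2p-3$ is attained for every $p\ge5$.
\end{example}

\topic{Regularity of Stiefel manifolds}
Here $N$ may be arbitrarily large, so Lemma \ref{stems}(2) is not enough. We start from a stable map and desuspend it. This comparison with $QS^{2N-1}$ follows \cite{Yam89,BDGS}, with weights replacing a bound on the dimension.

\begin{theorem}\label{regular}
For odd $p$ and $1\le k\le n$, the manifold $W_{n,k}$ is $p$-regular if and only if $k<p$, or $k=p$ and $p\mid n$.
\end{theorem}

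\begin{proof}
By \eqref{wu}, $P^1z_j=(j-1)z_{j+p-1}$ whenever $N\le j\le n-p+1$. In a product of spheres $P^1$ vanishes. Taking $j=N$ and $j=N+1$ rules out $k>p$. For $k=p$ we get $N\equiv1\pmod p$, that is, $p\mid n$.

For the converse we use induction on $k$, the case $k=1$ being trivial. It suffices to find a map $W\to S^{2N-1}_{(p)}$ that pulls a generator back to $z_N$. Its product with the projection $W\to W_{n,k-1}$ is then a $p$-local equivalence. If $N=1$, take the determinant. So assume that either $k\le p-1$ and $N\ge2$, or $k=p$, $N\equiv1\pmod p$ and $N\ge p+1$.

By Miller's splitting \cite{Mil85}, the subcomplex $\Sigma(\C P^{n-1}/\C P^{N-2})$ is a stable retract of $W$. It has one cell in each dimension $2N-1,2N+1,\dots,2n-1$. The obstructions to retracting it stably onto its bottom cell lie in stems at most $2k-3$. Localized at $p$, the only possible one occurs for $k=p$, and it is $P^1z_N=0$. Hence there is a map $u:W\to QS^{2N-1}_{(p)}$ of degree one on the bottom cell.

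The homotopy classes of such maps form a torsor under a finite $p$-group, because $H^{2N-1}(W;\Q)$ has dimension one. This torsor is unchanged by completion, and $u\mapsto\zeta^{-N}u\psi$ acts on it affinely. Replacing $\psi$ by a power $\psi^e$, with $e$ a power of $p$, does not change its effect on cohomology. We may therefore assume that $\widehat u\psi\simeq\zeta^N\widehat u$.

Let $\phi$ be the self-equivalence of the completed fibration
\[ F_N\to S^{2N-1}\to QS^{2N-1}\]
induced by the map of degree $\zeta^N$. By the long exact sequence it has weight $N$ on $\pi_*F_N$. We check condition (1) of Lemma \ref{lifting}.

Suppose that $\pi_dF_N\ne0$, and that some $z_I$ of degree $d+1$ has weight $w\equiv N\pmod{p-1}$. By Lemmas \ref{stems}(1) and \ref{length}, $r=|I|$ is $1$, $2$ or $3$, and
\[ \mu(p-1)=w-N\le r(N+k-1)-\tbinom r2-N.\]
Here $\mu\ge N$, and $\mu\ge N+1$ if $r=3$.
\begin{itemize}
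\item If $r=1$, we get $N(p-1)\le k-1$, which is false.
\item If $r=2$, we get $N(p-2)\le2k-3$. This is false for $k\le p-1$ and $N\ge2$, and for $k=p$ and $N\ge p+1$.
\item If $r=3$, we get $N(p-3)\le3k-p-5$. For $p\ge5$ this is again false in both cases. For $p=3$ we must have $k=3$ and $w-N=2N+3$, which is not divisible by $p-1$.
\end{itemize}
So $\widehat u$ lifts to $\widehat S^{2N-1}$. As $F_N$ has finite homotopy groups, the pullback argument in Theorem \ref{exceptional} lifts $u$ to $S^{2N-1}_{(p)}$.
\end{proof}

\end{document}
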